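\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{{\sf P}}
\newcommand{\E}{{\sf E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\bigskip\noindent\textbf{\textsc{Proof of #1}}\par\smallskip}

\title{Uniform dimension theorems for the range of processes with independent increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Hausdorff and packing dimensions of $(X+f)(E)$, where $X$ is any càdlàg process in $\R^d$ with independent, possibly non stationary, increments, $f$ is a Borel function and $E$ is a Borel set of times. Outside a single null set, these values are upper bounds for all $f$ and all $E$ at once. For an arbitrary Lévy process, we then describe exactly the pairs $(\dim E,\dim X(E))$ of positive numbers that occur when $E$ may depend on the path, and we give a necessary and sufficient condition for a uniform dimension theorem of Kaufman's type. No symmetry, scaling or density assumption is made.
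\end{abstract}

\section{Introduction}

The dimension of the image $X(E)$ of a set of times by a stochastic process can be studied in two ways. In the first one, $E$ is fixed in advance. After the work of McKean \cite{McK}, Blumenthal and Getoor \cite{BG}, Pruitt \cite{Pr} and many others, this problem was solved for all Lévy processes by Khoshnevisan and Xiao \cite{KX} for the Hausdorff dimension, and by Khoshnevisan, Schilling and Xiao \cite{KSX} for the packing dimension. Non stationary increments are considered by Yang \cite{Ya}, and by Le Guével \cite{LG}, whose formulas for the multistable Lévy motions are our starting point. For processes with a deterministic drift, see Peres and Sousi \cite{PS} and Balka \cite{Ba} in the Gaussian case, Kern and Pleschberger \cite{KP} in the isotropic stable case, and Charmoy, Peres and Sousi \cite{CPS} for the Minkowski dimension.

In the second one, the null set must not depend on $E$, so that the result applies to sets built from the path. The model is Kaufman's theorem \cite{Ka}: almost surely, planar Brownian motion doubles the dimension of every set. Hawkes and Pruitt \cite{HP} extended it to strictly stable processes of index $\alpha\le d$. They also proved the uniform bound $\dim X(E)\le\beta\dim E$ for Lévy processes of upper index $\beta$, and a uniform lower bound for subordinators. Hendricks \cite{He83} gave a lower bound for transient symmetric processes, and Perkins and Taylor \cite{PeT} treated the packing dimension in the stable case. More recently, Sun, Xiao, Xu and Zhai \cite{SXXZ} obtained uniform results for Markov processes under approximate scaling assumptions, and Park, Xiao and Yang \cite{PXY} for inverse images by a class of symmetric Lévy processes. See also the survey \cite{Xi}. To our knowledge, it has remained unknown which Lévy processes satisfy a uniform dimension theorem, and what the optimal uniform bounds are for the others.

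We answer both questions, and we prove that one half of Kaufman's theorem requires nothing but independent increments.
\begin{itemize}
\item For every process with independent increments, the almost sure dimension of the image of a fixed set is an upper bound for all sets and all drifts simultaneously (Theorems \ref{T1} and \ref{T2}). An exceptional set can only have a smaller image than under an independent copy of the process.
\item For every Lévy process, we compute the largest and the smallest value of $\dim X(E)$ among the sets $E$ of given dimension (Theorem \ref{T3}).
\item We characterise the Lévy processes for which no exceptional set exists (Theorem \ref{T4}), and those for which $\dim X(E)$ is always the same function of $\dim E$ (Theorem \ref{T5}).
\end{itemize}

The main new tool is Lemma \ref{L2}, which bounds the expected occupation of a ball by the actual occupation of the most visited ball, for all measures at once. It rests on a martingale integrated over its starting point. The idea of starting the process from Lebesgue measure is central in \cite{KXZ,KX}. Our covering estimates follow Pruitt and Taylor \cite{PT} and \cite{HP}, and our extremal sets are built by a fractal percolation, as in Hawkes \cite{Ha} and Peres \cite{Pe}.

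Section \ref{S2} fixes the notations and Section \ref{S3} states the theorems. The lemmas are listed in Section \ref{S4}, and Section \ref{S5} contains the proofs.

\section{Notations}\label{S2}

We use the supremum norm $|\cdot|$ on $\R^d$, and $B(z,r)$ is the closed ball. $\cQ_r$ is the grid of closed cubes $r(k+[0,1]^d)$, $k\in\mathbf{Z}^d$. The letter $K$ denotes constants which depend only on the dimensions of the state spaces, and $C$ denotes other finite constants. Both may change from line to line. Sets of times are subsets of $[0,1]$.

We write $\dim$ and $\Dim$ for the Hausdorff and packing dimensions, both equal to $0$ on the empty set. The following facts hold for analytic $F\subset\R^d$ and $a>0$; see \cite{Da,Ma} and \cite{Cu,JP}.
\begin{itemize}
\item[(F1)] If $\dim F>a$, then $F$ carries a probability $\nu$ with $\nu(B(z,r))\le Cr^a$ for all $z,r$. If $F$ carries a measure $\nu\ne0$ with $\iint|z-z'|^{-a}d\nu\,d\nu<\infty$, then $\dim F\ge a$. If $\dim F\ge a$, then $F$ has a $\sigma$-compact subset of dimension $a$.
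\item[(F2)] $\Dim F$ is the supremum of the numbers $b\geq0$ such that $F$ carries a probability $\nu$ with $\limsup_{r\to0}\log\nu(B(z,r))/\log r\ge b$ for $\nu$-almost all $z$.
\end{itemize}

\noindent{\it Independent increments.} Processes are càdlàg, indexed by $\R_+$, and start from $0$. They may have fixed discontinuities. Let $X$ have independent increments and take its values in $\R^d$. On $W=[0,1]\times\R^d$ we define the random map
$$\Pi(t,x)=x+X(t).$$
For $\Gamma=\{(t,f(t)):t\in E\}$ we have $\Pi(\Gamma)=(X+f)(E)$, and for $\Gamma=E\times F$ we have $\Pi(\Gamma)=X(E)+F$. Graphs are obtained from the process $(t,X(t))$.

Let $\cP(\Gamma)$ be the set of Borel probability measures with bounded support carried by $\Gamma$, and let $\Pi\mu$ be the image of $\mu$ by $\Pi$. Put
$$\kappa_r(w,w')=\P(|\Pi(w)-\Pi(w')|\le r),\qquad \kappa_r\mu(w)=\int\kappa_r(w,w')\,\mu(dw'),$$
and, with $\sup\varnothing=0$,
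\begin{align*}
\delta(\Gamma)&=\sup\Big\{a>0:\ \exists\mu\in\cP(\Gamma),\ \iint\E\big[|\Pi(w)-\Pi(w')|^{-a}\big]\mu(dw)\mu(dw')<\infty\Big\},\\
\Delta(\Gamma)&=\sup\Big\{a>0:\ \exists\mu\in\cP(\Gamma),\ \limsup_{r\to0}\frac{\log\kappa_r\mu(w)}{\log r}\ge a\ \text{ for $\mu$-a.e. }w\Big\}.
\end{align*}
The kernel $\kappa_r$ and the set functions $\delta,\Delta$ are non random. When $\mu$ or $\Gamma$ depends on the path, it is simply inserted in these deterministic expressions. We write $\delta(E)$ and $\Delta(E)$ when $\Gamma=E\times\{0\}$.

\medskip
\noindent{\it Lévy processes.} If $X$ is a Lévy process with $\E[e^{i\xi\cdot X(t)}]=e^{-t\Psi(\xi)}$, we set
$$U(h,r)=\int_0^h\P(|X(t)|\le r)\,dt,\qquad H(r)=1+\max\Big\{|\Psi(\xi)|:\sum_j|\xi_j|\le\frac1r\Big\},$$
$$\gamma=\liminf_{r\to0}\frac{\log U(1,r)}{\log r},\qquad \beta=\limsup_{r\to0}\frac{\log H(r)}{\log(1/r)}.$$
Pruitt \cite{Pr} proved that $\dim X([0,1])=\gamma$ almost surely. The number $\beta$ is the upper index of Blumenthal and Getoor, drift and Gaussian part included. We always have $H(r)=O(r^{-2})$.

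Finally, let $(Y,Y')$ be a Lévy process in $\R^d\times\R^{d'}$, whose two components may be dependent. For $\rho,r\in(0,\infty]$ and $s>0$, put
$$V(\rho,r)=\int_0^1\P(|Y(t)|\le\rho,\ |Y'(t)|\le r)\,dt,$$
$$\Phi_{Y,Y'}(s)=\limsup_{\rho\to0}\ \inf_{0<r<1}\frac{\log\big(\rho^sV(\rho,r)/V(\rho,\infty)\big)}{\log r}.$$
Since $0<V(\rho,r)\le V(\rho,\infty)$, the function $\Phi_{Y,Y'}$ is non decreasing and $\Phi_{Y,Y'}(s)/s$ is non increasing. It is therefore continuous. For the pairs $(t,X(t))$ and $(X(t),t)$, it becomes respectively
$$\Phi(s)=\limsup_{h\to0}\inf_{0<r<1}\frac{\log\big(h^{s-1}U(h,r)\big)}{\log r},\qquad
\Theta(a)=\limsup_{r\to0}\inf_{0<h<1}\frac{\log\big(r^aU(h,r)/U(1,r)\big)}{\log h}.$$

\section{Main theorems}\label{S3}

\begin{theo}\label{T1}
Let $X$ have independent increments.
\begin{itemize}
\item[(i)] Almost surely, for all $\mu\in\cP(W)$, for $\mu$-almost all $w$ and all small enough $r$,
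$$\Pi\mu\big(B(\Pi(w),r)\big)\ge|\log r|^{-5}\,\kappa_r\mu(w).$$
\item[(ii)] For each $\mu\in\cP(W)$, almost surely, for $\mu$-almost all $w$ and all small enough $r$,
$$\Pi\mu\big(B(\Pi(w),r)\big)\le|\log r|^{3}\,\kappa_r\mu(w).$$
\end{itemize}
\end{theo}

\begin{theo}\label{T2}
Let $X$ have independent increments.
\begin{itemize}
\item[(i)] Almost surely, for all analytic sets $\Gamma\subset W$,
$$\dim\Pi(\Gamma)\le\delta(\Gamma)\quad\text{and}\quad\Dim\Pi(\Gamma)\le\Delta(\Gamma).$$
\item[(ii)] For each analytic set $\Gamma\subset W$, both inequalities are almost surely equalities.
\end{itemize}
\end{theo}

\noindent{\bf Remark:} For a Lévy process and $\Gamma=E\times\{0\}$, part (ii) is a form of the results of \cite{KX,KSX}, and its Hausdorff half overlaps with \cite{Ya} in the non stationary case. We believe that part (i) is new even for Lévy processes. The theorem covers the multistable motion with independent increments of \cite{LG}, without any smoothness of the index. It does not cover the other motion of \cite{LG}, whose increments are dependent.

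\begin{theo}\label{T3}
Let $(Y,Y')$ be a Lévy process. Almost surely, for all $s>0$,
\begin{equation}\label{max}
\max\{\dim Y'(E):\ E\text{ Borel},\ \dim Y(E)\le s\}=\Phi_{Y,Y'}(s).
\end{equation}
In particular, if $X$ is a Lévy process, then almost surely, for all $s,a>0$, there is a Borel set $E$ with $\dim E=s$ and $\dim X(E)=a$ if and only if
$$a\le\Phi(s)\quad\text{and}\quad s\le\Theta(a).$$
\end{theo}

If $\gamma=0$, every image has Hausdorff dimension $0$. We exclude this case from the last two statements.

\begin{theo}\label{T4}
Let $X$ be a Lévy process with $\gamma>0$. The following are equivalent.
\begin{itemize}
\item[(i)] There is a non random set function $D$ such that, almost surely, $\dim X(E)=D(E)$ for all Borel sets $E$.
\item[(ii)] Almost surely, $\dim X(E)=\delta(E)$ and $\Dim X(E)=\Delta(E)$ for all Borel sets $E$.
\item[(iii)] $\displaystyle\lim_{r\to0}\frac{\log\big(H(r)U(1,r)\big)}{\log r}=0$.
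\end{itemize}
\end{theo}

\begin{theo}\label{T5}
Let $X$ be a Lévy process with $\gamma>0$. Almost surely, for all Borel sets $E$,
\begin{equation}\label{lin}
\gamma-\beta(1-\dim E)\le\dim X(E)\le\beta\dim E.
\end{equation}
There is a non random function $g$ such that, almost surely, $\dim X(E)=g(\dim E)$ for all Borel sets $E$, if and only if $\gamma=\beta$. In that case $g(s)=\beta s$.
\end{theo}

\noindent{\bf Remarks:}

1. The last three theorems can be read on $\Psi$. Indeed, as in \cite{KSX}, the Cauchy density gives
$$\int_0^\infty e^{-t/h}\,\E\big[e^{-\sum_j|X_j(t)|/r}\big]dt=\int_{\R^d}\operatorname{Re}\Big(\frac1{h^{-1}+\Psi(\xi/r)}\Big)\prod_j\frac{d\xi_j}{\pi(1+\xi_j^2)}.$$
By Lemma \ref{L3}(a) applied to $t\mapsto X(ht)$, the left side is comparable to $U(h,r)$.

2. Condition (iii) holds for every subordinator. If $\phi$ is its Laplace exponent, then $U(1,r)\le K/(1+\phi(1/r))$ and $H(r)\le K(1+\phi(1/r))$. It also holds for every rotation invariant Lévy process in dimension $d\ge2$. There $\Psi(\xi)$ is comparable to $\sigma^2|\xi|^2+\int\min(1,|\xi|^2|x|^2)\Lambda(dx)$, where $\Lambda$ is the Lévy measure, so $1+\Psi(\xi)\ge r^2|\xi|^2H(r)/K$ for $|\xi|\le1/r$. Hence
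$$U(1,r)\le Kr^d\int_{|\xi|\le1/r}\frac{d\xi}{1+\Psi(\xi)}\le K\,\frac{\log(2H(r))}{H(r)}.$$
These processes have no exceptional set, however irregular $\Lambda$ may be.

3. Let $X$ be a planar process with independent symmetric stable coordinates of indices $\alpha_1>\max(1,\alpha_2)$. Then $\gamma=1+\alpha_2-\alpha_2/\alpha_1$, and $U(h,r)$ is comparable to $\min(h,\,rh^{1-1/\alpha_1},\,r^\gamma)$. The region of Theorem \ref{T3} is the parallelogram
$$\max\big(\alpha_2s,\ \gamma-\alpha_1(1-s)\big)\le a\le\min\big(\alpha_1s,\ \gamma-\alpha_2(1-s)\big).$$
Its upper boundary is the formula of Hendricks \cite{He73} for fixed sets.

\section{Technical lemmas}\label{S4}

\begin{lem}\label{L1}
Let $S_k=\xi_0+\dots+\xi_k$, $0\le k\le n$, where the $\xi_k$ are independent random vectors in $\R^d$. Let $\varphi:\R^d\to[0,1]$ be a Borel function with integral $m\in(0,\infty)$, and put
$$g_k(z)=\E[\varphi(z+S_k)],\qquad M(z)=\max_k\,g_k(z-S_k).$$
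For every $\eps\in(0,1)$ and every integer $j\ge0$,
$$\P\Big(\int(M(z)-\eps)_+\,dz>2jm\log(1/\eps)\Big)\le2^{-j}.$$
\end{lem}

\begin{lem}\label{L2}
Let $X$ have independent increments. Almost surely there is $k_0$ such that, for all $r=2^{-k}$ with $k\ge k_0$ and all Borel measures $\mu$ on $W$ of mass at most $1$,
$$\sup_{w\in W}\kappa_r\mu(w)\le Kk^2\sup_{z\in\R^d}\Pi\mu(B(z,r))+Kr^{d+1}.$$
\end{lem}

\begin{lem}\label{L3}
Let $(Y,Y')$ be a Lévy process in $\R^d\times\R^{d'}$.
\begin{itemize}
\item[(a)] For $\rho,r\in(0,\infty]$, $\theta,\theta'\ge1$ and all $y,y'$, the expected time spent in $B(y,\theta\rho)\times B(y',\theta'r)$ during a time interval of length $2$ is at most $K\theta^d\theta'^{d'}V(\rho,r)$.
\item[(b)] The expected number of cubes of $\cQ_\rho$ visited by $Y$ during $[0,1]$ is at most $K/V(\rho,\infty)$. Moreover $V(\infty,r)\le KV(\rho,r)/V(\rho,\infty)$.
\item[(c)] Let $N(A,r)$ be the number of cubes $A'\in\cQ_r$ of $\R^{d'}$ such that $(Y,Y')$ visits $A\times A'$ during $[0,1]$. Almost surely there is $C$ such that, for all $m,n\ge1$ and $A\in\cQ_{2^{-m}}$,
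$$N(A,2^{-n})\le C(m+n)\frac{V(2^{-m},\infty)}{V(2^{-m},2^{-n})}.$$
\end{itemize}
\end{lem}

\begin{lem}\label{L4}
Let $X$ be a Lévy process and $h,r\in(0,1]$. Then
$$\frac1K\min\Big(h,\frac1{H(r)}\Big)\le U(h,r)\le\frac{Kh}{(hH(r))^{1/3}},\qquad
\int_0^1\P(|X(t)|\le r)^2dt\le K\Big(\frac{U(1,r)}{H(r)}\Big)^{1/2}.$$
\end{lem}

\begin{lem}\label{L5}
Let $(Y,Y')$ be a Lévy process and $b,c,\eta>0$. Suppose that $V(\infty,r)\le r^c$ for all small $r$, and that $V(\rho,\rho^{1/b})\le\rho^\eta V(\rho,\infty)$ along a sequence $\rho\to0$. Then $\Phi_{Y,Y'}(s)\ge bs$ for all small $s>0$.
\end{lem}

\section{Proofs}\label{S5}

\pf{Theorem \ref{T1}}

Write $r_k=2^{-k}$ and $m_k(w)=\Pi\mu(B(\Pi(w),r_{k+1}))$.

(i) Fix a path for which Lemma \ref{L2} holds, and then $\mu\in\cP(W)$. A cube of side $r_{k+1}$ which contains $\Pi(w)$ lies in $B(\Pi(w),r_{k+1})$. So if $A\subset\{m_k\le y\}$, the measure $\Pi(\mu|_A)$ gives mass at most $y$ to every such cube. As $\Pi\mu$ has bounded support, it follows that
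\begin{equation}\label{thin}
\mu(m_k\le r_k^{d+1})\le Cr_k.
\end{equation}
For $0\le l<(d+1)k$, let $A_l=\{2^{-l-1}<m_k\le2^{-l}\}$. Then $\Pi(\mu|_{A_l})(B(z,r_k))\le4^d2^{-l}$ for all $z$. The symmetry of $\kappa_r$ and Lemma \ref{L2} give, for $k\ge k_0$,
$$\int_{A_l}\kappa_{r_k}\mu\,d\mu=\int\kappa_{r_k}(\mu|_{A_l})\,d\mu\le Kk^22^{-l}.$$
Multiplying by $2^{l+1}$ and summing over $l$, we get
$$\int_{\{m_k>r_k^{d+1}\}}\frac{\kappa_{r_k}\mu}{m_k}\,d\mu\le Kk^3.$$
By this bound, (\ref{thin}) and the Borel--Cantelli lemma for $\mu$, almost every $w$ satisfies $\kappa_{r_k}\mu(w)\le k^{9/2}m_k(w)$ for all large $k$. For $r_{k+1}\le r\le r_k$, this yields $\kappa_r\mu(w)\le k^{9/2}\,\Pi\mu(B(\Pi(w),r))$, which proves (i).

(ii) Partition $\R^d$ into half-open cubes of side $r_{k+1}$. If $\Pi(w)$ is in the cube $A$, then $m_k(w)\ge\Pi\mu(A)$, and $m_{k-1}(w)$ is at most the mass of the block of $5^d$ cubes centred at $A$. Hence $\int(m_{k-1}/m_k)\,d\mu\le5^d$ for every path. Moreover $\E[m_k(w)]=\kappa_{r_{k+1}}\mu(w)$. By Markov's inequality, the Borel--Cantelli lemma and Fubini's theorem, almost surely, for $\mu$-almost all $w$ and all large $k$,
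$$m_{k-1}(w)\le k^{5/4}m_k(w)\le k^{5/2}\kappa_{r_{k+1}}\mu(w).$$
This gives (ii) for $r_{k+1}\le r\le r_k$. \qed

\pf{Theorem \ref{T2}}

(i) Fix a path for which Lemma \ref{L2} holds, and an analytic set $\Gamma$. The map $\Pi$ is Borel, so $\Pi(\Gamma)$ is analytic. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, $\Pi:\Gamma\to\Pi(\Gamma)$ has a universally measurable right inverse. Given a probability $\nu$ on $\Pi(\Gamma)$, we lift it by this inverse, restrict it to a bounded set and normalise. We obtain $\mu\in\cP(\Gamma)$ with $\Pi\mu\le C\nu$.

Let $0<a<a'<\dim\Pi(\Gamma)$, and choose $\nu$ by (F1) with the exponent $a'$. Since $a'<d$, Lemma \ref{L2} gives $\sup\kappa_{r_k}\mu\le Ck^2r_k^{a'}$ for large $k$. Therefore
$$\iint\E\big[|\Pi(w)-\Pi(w')|^{-a}\big]d\mu\,d\mu\le1+\sum_{k\ge0}r_{k+1}^{-a}\int\kappa_{r_k}\mu\,d\mu<\infty,$$
and $\delta(\Gamma)\ge a$.

Let now $0<a<\Dim\Pi(\Gamma)$, and choose $\nu$ by (F2) with $b=a$. The measure $\Pi\mu\le C\nu$ has the same property. Theorem \ref{T1}(i) transfers it to $\kappa_r\mu$, so $\Delta(\Gamma)\ge a$.

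(ii) Let $0<a<\delta(\Gamma)$, and take a non random $\mu$ as in the definition of $\delta$. The $a$-energy of $\Pi\mu$ has finite expectation, so $\dim\Pi(\Gamma)\ge a$ almost surely by (F1). If $0<a<\Delta(\Gamma)$, take $\mu$ as in the definition of $\Delta$. Theorem \ref{T1}(ii) and (F2) give $\Dim\Pi(\Gamma)\ge a$ almost surely. \qed

\pf{Theorem \ref{T3}}

\noindent{\it Upper bound.} Fix a path for which Lemma \ref{L3}(c) holds. Suppose that $\dim Y(E)<s$, and let $a>\Phi_{Y,Y'}(s)$ and $\eps>0$. For all large $m$, with $\rho=2^{-m}$, there is $r\in(0,1)$ such that
$$r^a\,V(\rho,\infty)/V(\rho,r)<\rho^s.$$
In particular $r<\rho^{s/a}$, so the integer $n$ defined by $2^{-n-1}<r\le2^{-n}$ is positive. For every $A\in\cQ_\rho$, the set $Y'(Y^{-1}(A)\cap[0,1])$ is covered by $N(A,2^{-n})$ cubes of side $2^{-n}$, and
$$N(A,2^{-n})\,2^{-n(a+\eps)}\le C(m+n)2^{-n\eps}\rho^s\le Cm2^{-ms}.$$
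The set $Y(E)$ has covers by dyadic cubes of sides $2^{-m_i}$, with all $m_i$ large and $\sum_im_i2^{-m_is}$ arbitrarily small. Hence $\dim Y'(E)\le a+\eps$. We conclude that $\dim Y'(E)\le\Phi_{Y,Y'}(s)$. By continuity, this remains true when $\dim Y(E)=s$.

\medskip
\noindent{\it Lower bound.} Fix $s,\eps>0$ and $0<b<\Phi_{Y,Y'}(s)$. We claim that almost surely there is a Borel set $E$ with
\begin{equation}\label{claim}
\dim Y(E)\le s+\eps\quad\text{and}\quad\dim Y'(E)\ge b.
\end{equation}
Choose $a\in(b,\Phi_{Y,Y'}(s))$. Call $\rho\in(0,1)$ good if $V(\rho,r)\le r^a\rho^{-s}V(\rho,\infty)$ for all $r<1$. There are arbitrarily small good values. Put
$$G(t,u)=\max\big(1,|Y'(t)-Y'(u)|^{-b}\big)=1+b\int_0^1r^{-b-1}\one_{\{|Y'(t)-Y'(u)|\le r\}}\,dr.$$
In what follows, time integrals are over $[0,1]$. For good $\rho$, the stationarity of the increments gives
\begin{equation}\label{energy}
\E\iint G(t,u)\one_{\{|Y(t)-Y(u)|\le\rho\}}\,dt\,du\le C_0\,\rho^{-s}V(\rho,\infty),\qquad C_0=\frac{2a}{a-b}.
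\end{equation}
Lemma \ref{L3}(b), used with one good $\rho$, gives $V(\infty,r)\le Cr^a$. Thus $\E\iint G\,dt\,du<\infty$.

Let $\eta\in(0,1)$. Choose inductively good values $\rho_j\downarrow0$ such that $C_0\rho_j^\eps\le\eta2^{-j}P_{j-1}$, where
$$p_j=\min\big(1,\rho_j^{-s-\eps}V(\rho_j,\infty)\big),\qquad P_j=p_1\cdots p_j,\qquad P_0=1.$$
At step $j$, keep each half-open cube of the grid of side $\rho_j$ with probability $p_j$. All these choices are independent of each other and of the process. Let $F_j$ be the union of the cubes kept at step $j$, and
$$f_k(t)=P_k^{-1}\,\one_{\{Y(t)\in F_1\cap\dots\cap F_k\}}.$$
Given the path, the expectation of $f_k(t)f_k(u)$ is the product of the $p_j^{-1}$ over those $j\le k$ for which $Y(t)$ and $Y(u)$ are in the same cube. By telescoping, it is at most
$$1+\sum_{j\le k}\frac{p_j^{-1}-1}{P_{j-1}}\,\one_{\{|Y(t)-Y(u)|\le\rho_j\}}.$$
Since $p_j^{-1}-1\le\rho_j^{s+\eps}/V(\rho_j,\infty)$ and $G\ge1$, (\ref{energy}) yields
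$$\E\iint G(t,u)f_k(t)f_k(u)\,dt\,du\le\E\iint G\,dt\,du+\eta,\qquad \E\Big[\Big(\int f_k\,dt\Big)^2\Big]\le1+\eta.$$
So $\int f_k\,dt$ is a martingale with mean $1$ and variance at most $\eta$. Let $n_k$ be the number of cubes kept at step $k$ whose closure meets $Y([0,1])$. By Lemma \ref{L3}(b), $\E[n_k]\le K\rho_k^{-s-\eps}$. Chebyshev's inequality and Fatou's lemma show that, with probability at least $1-\eta$,
$$\lim_k\int f_k\,dt>0,\qquad\liminf_k\iint G(t,u)f_k(t)f_k(u)\,dt\,du<\infty,\qquad\liminf_kn_k\rho_k^{s+\eps}<\infty.$$

On this event, let $F=\bigcap_j\overline{F_j}$ and $E=\{t\in[0,1]:Y(t)\in F\}$. The third property gives $\dim Y(E)\le s+\eps$. The images of $f_k(t)dt$ by $(Y,Y')$ are carried by the compact closure $R$ of $(Y,Y')([0,1])$. Along a subsequence on which the double integrals stay bounded, they converge weakly to a measure $\nu\ne0$ carried by $R\cap(F\times\R^{d'})$. By lower semicontinuity, the second marginal of $\nu$ has finite $b$-energy, so $\nu$ has no atom. Now $R$ differs from $(Y,Y')([0,1])$ by at most countably many left limits. The second marginal is therefore carried by $Y'(E)$, and $\dim Y'(E)\ge b$.

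By Fubini's theorem, a set $E$ satisfying (\ref{claim}) exists for a set of paths of probability at least $1-\eta$. As $\eta$ is arbitrary, the claim follows. Almost surely it holds for all admissible rational $s,\eps,b$ at once. By continuity of $\Phi_{Y,Y'}$, for every real $s>0$ the supremum in (\ref{max}) is then $\Phi_{Y,Y'}(s)$. It is attained by a countable union of nearly extremal sets.

\medskip
\noindent{\it The pairs $(\dim E,\dim X(E))$.} The two conditions are necessary by (\ref{max}). If they hold, (\ref{max}) provides Borel sets $E_1,E_2$ with
$$\dim E_1\le s,\quad\dim X(E_1)\ge a,\qquad\dim E_2\ge s,\quad\dim X(E_2)\le a.$$
By (F1), choose $\sigma$-compact sets $F\subset X(E_1)$ of dimension $a$ and $E_3\subset E_2$ of dimension $s$. Then $E=(E_1\cap X^{-1}(F))\cup E_3$ has the required dimensions. \qed

\pf{Theorem \ref{T4}}

Clearly (ii) implies (i).

\medskip
\noindent{\it (iii) implies (ii).} Let $\Omega_0$ be the event on which Lemma \ref{L3}(c) holds for both pairs $(X(t),t)$ and $(t,X(t))$. Let $x,x':[0,1]\to\R^d$ be the paths of two outcomes in $\Omega_0$. For $r=2^{-n}$, choose $h=2^{-m}$ with $1/4<hH(r)\le1/2$. Then $1\le m\le Cn$, and $U(h,r)\ge h/K$ by Lemma \ref{L4}.

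For $A\in\cQ_r$, the set $x^{-1}(A)$ is covered by at most
$$Cn\,U(1,r)/U(h,r)\le Cn\,H(r)U(1,r)$$
dyadic intervals of length $h$. The image by $x'$ of each of them is covered by at most $Cnh/U(h,r)\le Cn$ cubes of $\cQ_r$. By (iii), for every $\eps>0$ and all small $r$, the set $x'(x^{-1}(A))$ is thus covered by $r^{-\eps}$ cubes of $\cQ_r$, uniformly in $A$.

It follows that the operation $F\mapsto x'(x^{-1}(F))$ increases neither the Hausdorff dimension nor the upper box dimension. It commutes with unions, so it does not increase the packing dimension either. Take $F=x(E)$, and then exchange $x$ and $x'$. We find that, for every $E$, both $\dim X(E)$ and $\Dim X(E)$ are constant on $\Omega_0$. For each Borel set $E$, Theorem \ref{T2}(ii) identifies these constants as $\delta(E)$ and $\Delta(E)$.

\medskip
\noindent{\it (i) implies (iii).} Consider the Lévy process $(X,X')$, where $X'$ is an independent copy of $X$. Under (i), almost surely $\dim X'(E)=\dim X(E)$ for all Borel sets $E$. Theorem \ref{T3} then gives $\Phi_{X,X'}(s)\le s$ for all $s$.

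Suppose that (iii) fails. By Lemma \ref{L4}, $H(r)U(1,r)\ge1/K$. So there are $\eta>0$ and a sequence $\rho\to0$ along which $H(\rho)U(1,\rho)\ge\rho^{-4\eta}$. Here $V(\rho,\infty)=U(1,\rho)$, and the last bound of Lemma \ref{L4} gives
$$V(\rho,\rho)=\int_0^1\P(|X(t)|\le\rho)^2dt\le K\rho^{2\eta}V(\rho,\infty).$$
Choose $b>1$ with $d(1-1/b)<\eta$. By Lemma \ref{L3}(a), for small $\rho$ in our sequence,
$$V(\rho,\rho^{1/b})\le K\rho^{-d(1-1/b)}V(\rho,\rho)\le\rho^\eta V(\rho,\infty).$$
Also $V(\infty,r)=U(1,r)\le r^{\gamma/2}$ for small $r$. Lemma \ref{L5} gives $\Phi_{X,X'}(s)\ge bs>s$ for small $s$, a contradiction. \qed

\pf{Theorem \ref{T5}}

Let $b>\beta$. For small $r$ we have $H(r)\le r^{-b}$, hence $U(r^b,r)\ge r^b/K$ by Lemma \ref{L4}. Taking $h=r^b$ in the definitions of $\Phi$ and $\Theta$, we get
$$\Phi(s)\le bs,\qquad\Theta(a)\le(a+b-\gamma)/b.$$
Apply (\ref{max}) to both pairs and let $b\downarrow\beta$. This proves (\ref{lin}), whose upper half is the bound of \cite{HP}. In particular $\gamma\le\beta$, and if $\gamma=\beta$ we may take $g(s)=\beta s$.

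Conversely, suppose that $g$ exists. The set $[0,1]$ shows that $\Theta(\gamma)\ge1$. Since $\Theta(a)/a$ is non increasing, $\Theta(\gamma s)\ge s$ for $s\in(0,1]$. By (\ref{max}) and (F1), there is almost surely a Borel set $E$ with $\dim E=s$ and $\dim X(E)\le\gamma s$. Hence $g(s)\le\gamma s$, which also holds at $s=0$. Using (\ref{max}) again, we get $\Phi(s)\le\gamma s$ on $(0,1]$.

Let $0<b<b'<\beta$. There is a sequence $r\to0$ with $H(r)\ge r^{-b'}$. For $h=r^b$, Lemma \ref{L4} gives
$$U(h,h^{1/b})\le Kh^{(b'/b-1)/3}\,h.$$
Lemma \ref{L5} applies to the pair $(t,X(t))$ with $c=\gamma/2$, so $\Phi(s)\ge bs$ for small $s$. Thus $b\le\gamma$, and $\beta=\gamma$. \qed

\pf{Lemma \ref{L1}}

For fixed $z$,
$$g_k(z+S_n-S_k)=\E[\varphi(z+S_n)\mid\xi_{k+1},\dots,\xi_n]$$
is a martingale as $k$ decreases, and its maximum is $M(z+S_n)$. Doob's inequality gives $\P(M(z+S_n)>y)\le\E[\varphi(z+S_n)]/y$. Integrate in $z$. By translation invariance, the expected Lebesgue measure of $\{M>y\}$ is at most $m/y$. Since $M\le1$,
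$$\E\int(M-\eps)_+\,dz\le\int_\eps^1\frac my\,dy=m\log(1/\eps)=:L.$$

We now use a stopping argument of John--Nirenberg type. Put $A_{-1}=0$ and
$$A_k=\int\max_{i\le k}\,(g_i(z-S_i)-\eps)_+\,dz,\qquad R_k=\int\max_{i\ge k}\,(g_i(z-S_i)-\eps)_+\,dz.$$
Then $R_k\le A_n\le A_{k-1}+R_k$, so in particular $\E[R_k]\le L$. The change of variable $z\mapsto z+S_k$ shows that $R_k$ is a function of $\xi_{k+1},\dots,\xi_n$. It is therefore independent of $(A_0,\dots,A_k)$. For $a\ge0$, let $\tau$ be the first $k$ with $A_k>a$. Then
$$\P(A_n>a+2L)\le\sum_{k=0}^n\P(\tau=k)\,\P(R_k>2L)\le\tfrac12\,\P(A_n>a).$$
The lemma follows by induction on $j$. \qed

\pf{Lemma \ref{L2}}

\noindent{\it Step 1: a partition of time.} Let $Q(\xi,r)=\sup_z\P(|\xi-z|\le r)$. Adding an independent term to $\xi$ cannot increase $Q$. The Kolmogorov--Rogozin inequality \cite[Chapter III]{Pet} states that, for independent real $\xi_i$ and $r\le1$,
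$$Q\Big(\sum_i\xi_i,1\Big)\le\frac Kr\Big(\sum_i\big(1-Q(\xi_i,r)\big)\Big)^{-1/2}.$$
Fix $r=2^{-k}$. Define non random times by $v_0=0$ and, as long as $v_j<2$,
$$v_{j+1}=\min\big(2,\ \inf\{u>v_j:\ Q(X(u)-X(v_j),r)<1/2\}\big).$$
By right continuity, $v_{j+1}>v_j$. If $v_{j+1}<2$, then $Q(X(v_{j+2})-X(v_j),r)<1/2$, so one coordinate of this increment has $Q(\cdot,r)\le1-1/(2d)$. If $v_{2n}$ is defined, there are $n$ such increments over disjoint intervals, and the same coordinate $i$ serves for at least $n/d$ of them. Hence $0<Q(X_i(2),1)\le K/(r\sqrt n)$. The construction therefore ends with $v_J=2$, where $J\le C4^k$.

Let $u\in[v_j,v_{j+1})$. We have $Q(X(u)-X(v_j),r)\ge1/2$, and $Q(X(u)-X(u'),r)\ge1/2$ for $u<u'<v_{j+1}$. Let $u'\uparrow v_{j+1}$. We see that each of the two vectors
\begin{equation}\label{two}
X(u)-X(v_j),\qquad X(u)-X(v_{j+1}-)
\end{equation}
lies with probability at least $1/3$ in some non random ball of radius $2r$.

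\medskip
\noindent{\it Step 2: the almost sure event.} For $j<J$, consider the forward and the backward process
$$S(t)=X(t)-X(v_j),\ \ t\in I=[v_j,2),\qquad S(t)=X(t)-X(v_{j+1}-),\ \ t\in I=[0,v_{j+1}).$$
When sampled at finitely many times, in increasing and decreasing order respectively, they are partial sums of independent vectors. Take a continuous $\varphi$ with $\one_{B(0,4r)}\le\varphi\le\one_{B(0,5r)}$. For each of these $2J$ processes, put
$$g_t(z)=\E[\varphi(z+S(t))],\qquad M(z)=\sup_{t\in I}g_t(z-S(t)).$$
The function $t\mapsto g_t(z-S(t))$ is right continuous, so the supremum may be restricted to rational $t$. By monotone convergence, Lemma \ref{L1} applies to $M$. We use it with $\eps=r^{d+1}$ and the integer $3k$. With probability at least $1-2J\,2^{-3k}$, all our $2J$ functions $M$ satisfy
\begin{equation}\label{M}
\int(M(z)-r^{d+1})_+\,dz\le Kk^2r^d.
\end{equation}
Since $J\le C4^k$, this holds almost surely for all large $k$. No measure $\mu$ is involved in this event.

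\medskip
\noindent{\it Step 3: domination.} Assume (\ref{M}). Let $w=(u,y)$ with $u\in[v_j,v_{j+1})$, and let $w'=(t,x)$ with $t\ge u$. Use the forward process of index $j$, and let $c$ be the centre of the ball given by (\ref{two}) for $S(u)$. The vectors $S(u)$ and $X(t)-X(u)$ are independent, and their sum is $S(t)$. So for every $e\in B(0,r)$,
\begin{align*}
\tfrac13\,\kappa_r(w,w')&\le\P\big(|x-y+X(t)-X(u)|\le r,\ |S(u)-c|\le2r\big)\\
&\le g_t(x-y-c+e).
\end{align*}
By the definition of $M$, the actual path satisfies $g_t(z)\le M(z+S(t))$ for all $z$. Therefore
$$\tfrac13\,\kappa_r(w,w')\le M(\Pi(w')+e-\zeta),\qquad\zeta=y+c+X(v_j),$$
and $\zeta$ does not depend on $w'$. Average over $e\in B(0,r)$ and integrate in $w'$:
$$\frac13\int_{\{t\ge u\}}\kappa_r(w,w')\,\mu(dw')\le r^{d+1}+(2r)^{-d}\int\big(M(z-\zeta)-r^{d+1}\big)_+\,\Pi\mu(B(z,r))\,dz.$$
By (\ref{M}), the last term is at most $Kk^2\sup_z\Pi\mu(B(z,r))$.

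For $t<u$, use the backward process of index $j$. Again $S(u)$ and $X(t)-X(u)$ are independent with sum $S(t)$. The same computation applies, with $c$ the centre for the second vector in (\ref{two}) and $\zeta=y+c+X(v_{j+1}-)$. Adding the two bounds proves the lemma. \qed

\pf{Lemma \ref{L3}}

(a) Consider a product of closed cubes of sides $\rho$ and $r$, a cube of infinite side being the whole space. By the strong Markov property at the first visit, the expected time spent in it during an interval of length $1$ is at most $V(\rho,r)$. The set in (a) is covered by $K\theta^d\theta'^{d'}$ such products.

(b) Write $A^*$ for the cube with the same centre as $A$ and three times its side. During the unit of time which follows its first visit to $A\in\cQ_\rho$, the process $Y$ spends in $A^*$ an expected time at least $V(\rho,\infty)$. Each point belongs to at most $4^d$ cubes $A^*$. Hence
$$V(\rho,\infty)\sum_{A\in\cQ_\rho}\P(Y\text{ visits }A\text{ during }[0,1])\le2\cdot4^d.$$
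By (a), the expected time spent in $A\times B(0,r)$ between the first visit of $Y$ to $A$ and time $1$, given that this visit occurs, is at most $KV(\rho,r)$. Summing over $A$ gives the second assertion.

(c) Fix $A\in\cQ_\rho$ and write $N=N(A,r)$. For a stopping time $\tau$, let $N_\tau$ be the number of boxes $A\times A'$, $A'\in\cQ_r$, visited during $[\tau,1]$. We argue as in (b) with the boxes $A^*\times A'^*$, and then use (a). On $\{\tau\le1\}$,
$$V(\rho,r)\,\E[N_\tau\mid\mathcal F_\tau]\le4^{d'}\,\E\Big[\int_\tau^{\tau+2}\one_{A^*}(Y(t))\,dt\ \Big|\ \mathcal F_\tau\Big]\le KV(\rho,\infty).$$
With this constant $K$, let $q=\lceil2KV(\rho,\infty)/V(\rho,r)\rceil$. For $l\ge1$, let $\tau$ be the $l$-th smallest of the entrance times into the boxes. The boxes are closed and locally finite in number, so $\{\tau\le1\}=\{N\ge l\}$. On this event, $N\le l-1+N_\tau$. Markov's inequality gives $\P(N\ge l+q)\le\P(N\ge l)/2$, hence $\P(N>jq)\le2^{-j}$ for all $j$.

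Take $\rho=2^{-m}$, $r=2^{-n}$ and $j=(d+1)(m+n)$. These probabilities are summable over $m$, $n$ and the $O(2^{md})$ cubes $A$ which meet a given ball. As the path is bounded on $[0,1]$, the Borel--Cantelli lemma proves (c), the finitely many exceptions being absorbed in $C$. \qed

\pf{Lemma \ref{L4}}

Write $p(t)=\P(|X(t)|\le r)$, $U(t)=U(t,r)$ and $H=H(r)$. The truncation inequality for characteristic functions, applied to each coordinate, and the bound $|1-e^{-t\Psi}|\le t|\Psi|$ give $1-p(t)\le KtH$. This proves the lower bound on $U(h,r)$.

The two upper bounds will follow from
\begin{equation}\label{ode}
p(t)^2\,U(t)\le K/H,\qquad0<t\le1.
\end{equation}
Let $\xi$ attain the maximum in the definition of $H$, and let $Y=\xi\cdot X$. Then $|X(t)|\le r$ implies $|Y(t)|\le1$. Let $b$, $\sigma^2$ and $\Lambda$ be the drift (for the truncation at $1$), the Gaussian variance and the Lévy measure of $Y$. Put $v=\sigma^2+\int\min(1,x^2)\Lambda(dx)$. The Lévy--Khintchine formula gives $H\le1+|b|+2v$.

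If $\mathcal A$ is the generator of $Y$ and $f=\arctan$, then $|\mathcal Af-bf'|\le Kv$. Dynkin's formula yields
$$|b|\,\E\int_0^tf'(Y(u))\,du\le\pi+Ktv.$$
Now $f'>0$, and $f'\ge1/2$ on $[-1,1]$, so $|b|U(t)\le K(1+tv)$. Together with $U(t)\le t\le1$, this gives $HU(t)\le K(1+tv)$. On the other hand, the concentration inequality for infinitely divisible laws \cite[Chapter III]{Pet} states that $Q(Y(t),1)\le K(tv)^{-1/2}$. Hence $p(t)^2(1+tv)\le K$, and (\ref{ode}) follows.

Since $U'=p$ almost everywhere, (\ref{ode}) gives
$$U(h)^{3/2}=\frac32\int_0^hp\,U^{1/2}dt\le\frac{Kh}{H^{1/2}},\qquad\int_0^1p^2\,dt\le\frac K{H^{1/2}}\int_0^1\frac{U'}{U^{1/2}}\,dt\le K\Big(\frac{U(1)}H\Big)^{1/2}.$$
These are the required bounds. \qed

\pf{Lemma \ref{L5}}

Lemma \ref{L4} for $Y$, with $H(\rho)=O(\rho^{-2})$, gives $V(\rho,\infty)\ge\rho^3$ for small $\rho$. Take a small $\rho$ in the given sequence, and $s$ such that $bs\le\min(c/2,c\eta/6)$. It is enough to check that
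$$\rho^s\,V(\rho,r)/V(\rho,\infty)\le r^{bs}\quad\text{for all }r\in(0,1).$$
If $r\ge\rho^{1/b}$, the left side is at most $\rho^s\le r^{bs}$. If $r\le\rho^{6/c}$, it is at most $r^c\rho^{-3}\le r^{c/2}$. If $\rho^{6/c}<r<\rho^{1/b}$, it is at most $\rho^\eta\le r^{c\eta/6}$. \qed

\end{document}
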